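\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\snr}{\mathsf{S}}
\newcommand{\gdof}{\mathsf{d}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\off}{\operatorname{off}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}
\allowdisplaybreaks

\title{The $K$-user Interference Channel with Source and Destination Cooperation: A Novel Outer Bound and the Generalized Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the $K$-user Gaussian Interference Channel (IC) with full-duplex nodes, in which the sources overhear one another and the destinations talk to one another over noisy in-band links. The direct, interfering, source cooperation and destination cooperation links have strengths $\snr$, $\snr^\alpha$, $\snr^\beta$ and $\snr^\gamma$. The generalized Degrees of Freedom (gDoF) per user are determined for every $K\geq3$, every $(\alpha,\beta,\gamma)$ and almost all constant channel gains.

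The gDoF are the same for all $K\geq 3$ and are symmetric in $\beta$ and $\gamma$, but they differ from those of the two-user channel. In weak interference, weak cooperation yields exactly half of its two-user gain. The reason is that a source overhears one combination of the interfering signals while its destination suffers from another, and a novel outer bound shows that no code avoids the resulting loss. The matching strategies combine real interference alignment with changes of variables that make a cooperation link reproduce the interference matrix or its inverse.
\end{abstract}

\section{Introduction}
This work considers $K$ source-destination pairs that share a Gaussian channel and whose radios can listen while they transmit. A source can then learn about the other messages from what it overhears, and a destination can pass on what it has received. Both forms of cooperation are causal, and both use the band that carries the data.

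The basic question is how strong the cooperation links must be in order to reduce the effect of interference, and by how much they reduce it. For two users this is well understood. For more users, interference must also be aligned, and a node hears only a superposition of its potential partners. In the many-user models solved so far and recalled below, the performance per user typically equals that of two users. This paper determines the gDoF for any number of users and shows that with in-band cooperation this is no longer so.

\subsection{Related past work}
\subsubsection{Two-user IC with cooperation}
Outer bounds for cooperating sources or destinations were given in \cite{HM}, and for general cooperation in \cite{Tun}. In \cite{PVs,PVd}, Prabhakaran and Viswanath found the sum-capacity to within a constant gap for source cooperation and for destination cooperation, and observed that the two have the same gDoF. Out-of-band transmitter cooperation was treated in \cite{WT}, and output feedback in \cite{ST}.

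In \cite{CTKS,CTK}, the authors studied the causal cognitive IC, in which only one of two sources overhears the other. They characterized the capacity region of the symmetric channel to within a constant gap. They also identified the cooperation strengths at which overhearing is useless, and those at which it is as good as a priori message knowledge. The present work asks the corresponding questions for $K$ cooperating pairs.

\subsubsection{$K$-user IC without cooperation}
When all links have comparable strength, interference alignment gives each user half a degree of freedom, for time-varying gains \cite{CJ} and for almost all constant gains \cite{Mot}. When all cross gains are equal, the gDoF per user follow the two-user ``W-curve'' of \cite{etw}, except at $\alpha=1$ \cite{JV}; see \cite{OEN} for finite SNR.

\subsubsection{$K$-user IC with cooperation or feedback}
Cooperation over links as strong as the other links does not increase the degrees of freedom of a generic fully connected network \cite{CJcoop}. This is the point $\alpha=\beta=\gamma=1$. With equal cross gains and perfect output feedback, the gDoF per user are those of two users for $\alpha\neq1$ \cite{MTP}. For $\alpha=1$ and noiseless out-of-band backhaul, the two-user tradeoff between backhaul load and degrees of freedom persists for $K=3$ \cite{NMC} and for even $K$ \cite{KMK}. To the best of our knowledge, the gDoF with in-band cooperation links of arbitrary strength were not known for any $K\geq3$, even with only one of the two forms of cooperation.

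\subsection{Contributions}
\begin{enumerate}
\item We derive a sum-rate outer bound that holds only when there are at least three users (Theorem~\ref{th:outer}). Its proof uses the side information technique of \cite{etw,PVs}. The new ingredients are two entropy inequalities, which measure the mismatch between the interference matrix and each cooperation matrix.
\item We design matching strategies. They build on monomial constellations \cite{CJ,Mot,MA}, on the idea of \cite{SA} of re-modulating decoded coefficients onto other monomials, and on resolving interference one slot later as in \cite{ST}. The new ingredients are a splitting of the signal space that lets one link deliver two different linear combinations, and a matrix involution that makes the interference caused by the resolving signals known in advance.
\item We obtain the gDoF for all $K\geq3$, all $(\alpha,\beta,\gamma)$ and almost all constant gains (Theorem~\ref{th:main}). This extends the symmetric gDoF results of \cite{PVs,PVd}, and their reciprocity, to any number of users and to both forms of cooperation at once.
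\end{enumerate}

\subsection{Paper organization}
Section~\ref{sec:model} describes the channel. Section~\ref{sec:outer} contains the outer bounds. Section~\ref{sec:gdof} states the gDoF, proves achievability regime by regime, and discusses the result. Section~\ref{sec:concl} concludes the paper. Two auxiliary proofs are in the Appendix.

\subsection{Notation}
User indices lie in $[1:K]$ and are taken modulo $K$. A symbol without a user index is the vector over all users, and the subscript $-j$ omits user $j$. We write $[x]^+:=\max\{0,x\}$ and $Y^t:=(Y_1,\dots,Y_t)$ for the first $t$ time instants. The matrix $\off(\bH)$ is $\bH$ with its diagonal set to zero, and $\mathbf 1$ is the all-one $K\times K$ matrix. Constants in $O(\cdot)$ never depend on $\snr$.

\section{System Model}
\label{sec:model}
Source $k$ transmits $X_k$ and receives $F_k$. Destination $k$ transmits $V_k$ and receives $Y_k$. At each channel use,
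\begin{subequations}
\label{eq:channel}
\begin{align}
Y_k&=\snr^{1/2}X_k+\snr^{\alpha/2}(\bM X)_k+\snr^{\gamma/2}(\bD V)_k+Z_k,\\
F_k&=\snr^{\beta/2}(\bC X)_k+Z_{\mathsf Fk},
\end{align}
\end{subequations}
where $\snr\geq1$ and $\alpha,\beta,\gamma\geq0$. The noises are i.i.d.\ $\mathcal{CN}(0,1)$. The gains $\bM,\bC,\bD$ are complex $K\times K$ matrices with zero diagonal. They depend neither on time nor on $\snr$, and all nodes know them. Every input has average power at most one. Nonzero direct gains can be absorbed into the inputs; this changes the powers by constant factors, which affects none of the arguments below.

The messages $W_k\in[1:2^{NR_k}]$ are independent and uniform. At time $t\in[1:N]$, the input $X_{k,t}$ is a function of $(W_k,F_k^{t-1})$, and $V_{k,t}$ is a function of $Y_k^{t-1}$. Destination $k$ estimates $W_k$ from $Y_k^N$. Rates are achievable if the error probability can be made to vanish as $N\to\infty$.

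\begin{defi}[gDoF]
The gDoF per user are
\[
\gdof(\alpha,\beta,\gamma):=\lim_{\snr\to\infty}\frac{\sup\,(R_1+\dots+R_K)}{K\log(1+\snr)},
\]
where the supremum is over achievable rates.
\end{defi}

Source cooperation alone corresponds to $\gamma=0$, and destination cooperation alone to $\beta=0$. The result is expressed through
\begin{subequations}
\label{eq:terms}
\begin{align}
\gdof_1&:=\max\{1,\alpha\},\\
\gdof_2&:=\max\{1,\beta+\gamma\},\\
\gdof_3&:=\tfrac12\big(\max\{1,\alpha,\beta\}+\max\{1,\alpha,\gamma\}-\alpha\big),\\
\gdof_4&:=\tfrac12\big(\max\{\alpha,1-\alpha+\beta\}+\max\{\alpha,1-\alpha+\gamma\}\big).
\end{align}
\end{subequations}

\section{Outer bounds}
\label{sec:outer}
In this section a signal without a time index stands for its whole block of $N$ symbols, and $L:=N\log\snr$. We write $a\lesssim b$ if $a\leq b+O(N)$; this also absorbs the Fano term. Two standard estimates are used repeatedly.
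\begin{itemize}
\item If a scalar sequence differs from a function of the conditioning variables by a sequence of average power $O(\snr^x)$, with $x\geq0$, then its conditional entropy is $\lesssim xL$.
\item If each symbol of a sequence contains a noise sample independent of the rest of that symbol, of the earlier symbols and of the conditioning variables, then the conditional entropy is $\gtrsim0$.
\end{itemize}

\subsection{Known outer bounds and their $K$-user versions}
Choose $\sigma>0$ with $\sigma^2\bC\bC^*\preceq\bI$. Let $Z_\Pi\sim\mathcal{CN}(0,\sigma^2\bI)$ and $U\sim\mathcal{CN}(0,\bI-\sigma^2\bC\bC^*)$ be independent of each other and of the other primitive random variables, and i.i.d.\ in time. The observations of the sources can be generated as
\begin{align}
\Pi:=\snr^{\beta/2}X+Z_\Pi,\qquad F=\bC\Pi+U.
\label{eq:Pi}
\end{align}
All entropies and mutual informations in this section are conditioned on $U^N$, which we omit. Thus $F$ is a function of $\Pi$.

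The next lemma is the $K$-user form of the Markov chains used in \cite{PVs,CTK}.

\begin{lemma}
\label{lem:indep}
Given $(\Pi^t,U^N)$, the messages are mutually independent and $X_k^{t+1}$ is a function of $W_k$. Moreover,
\begin{align}
A_k:=I(W_k;\Pi)=\sum_{t=1}^N h(\Pi_{k,t}|\Pi^{t-1})-N\log(\pi e\sigma^2).
\label{eq:A}
\end{align}
\end{lemma}
\begin{IEEEproof}
Given $U^N$, the joint density of $(W,\Pi^t)$ is proportional to
\[
\prod_k\prod_{i\leq t}\exp\big(-|\Pi_{k,i}-\snr^{\beta/2}X_{k,i}(W_k,F_k^{i-1})|^2/\sigma^2\big).
\]
For fixed $\Pi^t$, the $k$-th factor depends only on $W_k$, which proves the first claim. Hence the pairs $(W_k,\Pi_{k,t})$ are independent given $\Pi^{t-1}$. Therefore $I(W_k;\Pi_t|\Pi^{t-1})=I(W_k;\Pi_{k,t}|\Pi^{t-1})$, and \eqref{eq:A} follows.
\end{IEEEproof}

Two cut-set bounds, and the sum-rate bound of \cite{HM,Tun}, carry over to $K$ users.

\begin{lemma}
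\label{lem:known}
If the off-diagonal entries of $\bM$ are nonzero, then achievable rates satisfy, for all $k$ and all $i\neq j$,
\begin{subequations}
\begin{align}
R_1+\dots+R_K&\leq K\gdof_1\log\snr+O(1),\label{eq:k1}\\
R_k&\leq\gdof_2\log\snr+O(1),\label{eq:k2}\\
R_i+R_j&\leq2\gdof_3\log\snr+O(1).\label{eq:k3}
\end{align}
\end{subequations}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:known}.
\end{IEEEproof}

\subsection{Novel outer bound}
\begin{theorem}
\label{th:outer}
Let $K\geq3$ and $\beta+\gamma\leq\alpha\leq1$. Suppose that the off-diagonal entries of $\bM$ are nonzero and that, for every $k$,
\begin{subequations}
\label{eq:minors}
\begin{align}
M_{k,k+1}C_{k,k+2}&\neq M_{k,k+2}C_{k,k+1},\label{eq:minorC}\\
M_{k-1,k}D_{k-2,k}&\neq M_{k-2,k}D_{k-1,k}.\label{eq:minorD}
\end{align}
\end{subequations}
Then achievable rates satisfy $R_1+\dots+R_K\leq K\gdof_4\log\snr+O(1)$.
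\end{theorem}

\begin{IEEEproof}
With new independent $\mathcal{CN}(0,1)$ noises $\tilde Z_k$ and $\tilde Z_k'$, define
\begin{align*}
T_k&:=\snr^{\alpha/2}X_k+\tilde Z_k,& B_k&:=I(W_k;T_k|\Pi),\\
T_k'&:=\snr^{(\alpha-\gamma)/2}X_k+\tilde Z_k',& B_k'&:=I(W_k;T_k'|\Pi),\\
J_k&:=Y_k-\snr^{1/2}X_k,& E_k&:=h(J_k|W_k,\Pi).
\end{align*}
We bound each rate twice, and then bound the negative terms.

\paragraph*{First bound on $R_k$}
The pair $(W_k,\Pi)$ determines $X_k$, so $h(Y_k|W_k,T_k,\Pi)=E_k$. Since $\gamma\leq\alpha-\beta$, the sequence $Y_k-\snr^{(1-\alpha)/2}T_k-\snr^{(\alpha-\beta)/2}(\bM\Pi)_k$ has power $O(\snr^{\max\{1-\alpha,\alpha-\beta\}})$. By Fano's inequality,
\begin{align}
NR_k&\lesssim I(W_k;\Pi,T_k,Y_k)=A_k+B_k+h(Y_k|T_k,\Pi)-E_k\notag\\
&\lesssim A_k+B_k-E_k+\max\{1-\alpha,\alpha-\beta\}L.
\label{eq:first}
\end{align}

\paragraph*{Second bound on $R_k$}
Now give destination $k$ only $(F_k,T_k')$. We have $I(W_k;F_k,T_k')\leq A_k+B_k'$, because $F_k$ is a function of $\Pi$. The sequence $Y_k-\snr^{(1-\alpha+\gamma)/2}T_k'$ has power $O(\snr^{\max\{\alpha,1-\alpha+\gamma\}})$. Finally, $(W_k,F_k)$ determines $X_k$, so
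\[
h(Y_k|W_k,F_k,T_k')=h(J_k|W_k,F_k)=E_k+I(J_k;\Pi|W_k,F_k).
\]
Therefore
\begin{align}
NR_k\lesssim A_k+B_k'-E_k-I(J_k;\Pi|W_k,F_k)+\max\{\alpha,1-\alpha+\gamma\}L.
\label{eq:second}
\end{align}

\paragraph*{Mismatch at the sources}
We claim that
\begin{align}
I(J_k;\Pi|W_k,F_k)\gtrsim A_{k+1}+A_{k+2}-\beta L.
\label{eq:mis1}
\end{align}
Let $P_k:=(\bM\Pi)_k$. The sequence $P_k-\snr^{(\beta-\alpha)/2}J_k$ has bounded power, since $\beta+\gamma\leq\alpha$. Also $h(F_k)\lesssim\beta L$. Hence
\[
I(J_k;\Pi|W_k,F_k)\geq I(J_k;P_k|W_k,F_k)\gtrsim h(P_k|W_k,F_k)\gtrsim h(P_k,F_k|W_k)-\beta L.
\]
Next,
\begin{align*}
h(P_k,F_k|W_k)&\stackrel{\rm(a)}{\geq}\sum_t h\big(P_{k,t},F_{k,t}\,\big|\,W_k,\Pi^{t-1},(\Pi_{i,t})_{i\neq k+1,k+2}\big)\\
&\stackrel{\rm(b)}{\gtrsim}\sum_t h\big(\Pi_{k+1,t},\Pi_{k+2,t}\,\big|\,W_k,\Pi^{t-1},(\Pi_{i,t})_{i\neq k+1,k+2}\big)\\
&\stackrel{\rm(c)}{\gtrsim}A_{k+1}+A_{k+2},
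\end{align*}
where: (a) holds because conditioning reduces entropy; (b) holds because, by \eqref{eq:minorC}, the first pair is an invertible affine function of the second with constant determinant; and (c) follows from Lemma~\ref{lem:indep}. This proves \eqref{eq:mis1}.

\paragraph*{Mismatch at the destinations}
We claim that
\begin{align}
E_{j-1}+E_{j-2}\gtrsim B_j'+B_j.
\label{eq:mis2}
\end{align}
Put $k=j-1$, $l=j-2$ and $\cC:=(W_{-j},\Pi)$. Given $\cC$, all $X_i$ with $i\neq j$ are known. By Lemma~\ref{lem:indep}, $h(T_j|\cC)\gtrsim B_j$ and $h(T_j'|\cC)\gtrsim B_j'$. We start from
\begin{align}
E_k+E_l\geq h(J_k|\cC)+h(J_l|\cC)=I(J_k;J_l|\cC)+h(J_k,J_l|\cC).
\label{eq:split}
\end{align}

For $i\in\{k,l\}$, the sequence $T_j'-\snr^{-\gamma/2}J_i/M_{ij}$ is a function of $\cC$ plus a sequence of bounded power. Thus $h(T_j'|J_i,\cC)\lesssim0$, and
\begin{align*}
I(J_k;J_l|\cC)&\geq I(J_k;T_j'|\cC)-I(J_k;T_j'|J_l,\cC)\\
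&=h(T_j'|\cC)-h(T_j'|J_k,\cC)-h(T_j'|J_l,\cC)+h(T_j'|J_k,J_l,\cC)\gtrsim B_j'.
\end{align*}

For the last term of \eqref{eq:split}, let $\Xi_t:=(T_{j,t},J_{-j,t})$. Given $(\cC,\Xi^{t-1})$, the outputs $Y_{-j}^{t-1}$ are known, and so is $V_{-j,t}$. Each entry of $\Xi_t$ is then a known term, plus a fixed linear combination of $\snr^{\alpha/2}X_{j,t}$ and $\snr^{\gamma/2}V_{j,t}$, plus unit noise. By \eqref{eq:minorD}, the combinations in $J_{k,t}$ and $J_{l,t}$ are linearly independent. Every entry of $\Xi_t$ is therefore determined by these two, up to noise of bounded variance. It follows that
\begin{align*}
h(J_k,J_l|\cC)&\geq\sum_t h(J_{k,t},J_{l,t}|\Xi^{t-1},\cC)\gtrsim\sum_t h(\Xi_t|\Xi^{t-1},\cC)\\
&=h(T_j|\cC)+h(J_{-j}|T_j,\cC)\gtrsim B_j.
\end{align*}
The last step uses that the noises $Z$ are independent of $(T_j,\cC)$, since the sources do not hear the destinations. This proves \eqref{eq:mis2}.

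\paragraph*{Final step}
Insert \eqref{eq:mis1} in \eqref{eq:second}, add \eqref{eq:first}, and sum over $k$. The terms $A_k$ cancel. By \eqref{eq:mis2}, $\sum_k(B_k+B_k'-2E_k)\lesssim0$. What remains is
\[
2N\sum_kR_k\lesssim K\big(\max\{1-\alpha,\alpha-\beta\}+\beta+\max\{\alpha,1-\alpha+\gamma\}\big)L=2K\gdof_4L.
\]
\end{IEEEproof}

\section{The gDoF for three or more users}
\label{sec:gdof}
\begin{theorem}
\label{th:main}
Let $K\geq3$. For Lebesgue-almost every $(\bM,\bC,\bD)$, and for all $\alpha,\beta,\gamma\geq0$, the gDoF of the channel in \eqref{eq:channel} exist and equal
\begin{align}
\gdof(\alpha,\beta,\gamma)=\min\{\gdof_1,\gdof_2,\gdof_3,\gdof_4\}.
\label{eq:main}
\end{align}
They are attained with equal rates for all users.
\end{theorem}

\subsection{Outer bound}
The hypotheses on the gains in Lemma~\ref{lem:known} and Theorem~\ref{th:outer} hold almost everywhere. These results give the upper bounds $\gdof_1,\gdof_2,\gdof_3$ for all exponents, and $\gdof_4$ when $\beta+\gamma\leq\alpha\leq1$. Elsewhere $\gdof_4$ is redundant. Indeed, if $\alpha\geq1$ then $\gdof_4\geq\alpha=\gdof_1$. If $\alpha<1$ and $\beta+\gamma>\alpha$, then
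\[
2\gdof_4\geq2-2\alpha+\beta+\gamma\geq\max\{1,\beta\}+\max\{1,\gamma\}-\alpha=2\gdof_3 .
\]

\subsection{Transmission strategy}
\label{sec:strategy}
All our schemes superpose finitely many \emph{layers}. A layer comes with a vector $\theta$ of complex parameters, of which the gains acting on it are rational functions. Its symbols are elements of the field $\mathbb Q(\theta)$. Nodes manipulate symbols as formal expressions, and transmit their numerical values.

\begin{lemma}
\label{lem:layer}
The following holds for almost every $\theta$. Let $\cM\subset\mathbb Q(\theta)$ be a $\mathbb Z$-module with a basis of $r\geq3$ elements. Let $0<w\leq\lambda$, $0<\epsilon<1$ and $Q:=\lfloor\snr^{(1-\epsilon)w/r}\rfloor$. Any $x\in\cM$ with coordinates $O(Q)$ can be recovered from
\[
\snr^{\lambda/2}x(\theta)/Q+O(\snr^{(\lambda-w)/2})+\text{Gaussian noise of bounded variance},
\]
with an error probability that vanishes as $\snr\to\infty$.
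\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:generic}. It also shows that, for each parameterization used below, almost all gains arise from such a $\theta$.
\end{IEEEproof}

\subsubsection{Layers}
Sending $x$ at \emph{depth} $[z,z+w)$ means adding $\snr^{-z/2}x(\theta)/Q$ to the input. We call $w$ the \emph{width} and $\cM$ the \emph{alphabet} of the layer. Over a link of exponent $\rho$, the symbol arrives on the \emph{levels} $(\rho-z-w,\rho-z]$, multiplied by the gain of the link. Symbols with the same alphabet that arrive on the same levels add up in $\cM$. By Lemma~\ref{lem:layer}, a node can decode and subtract such sums from the top down. This works as long as the range being decoded lies above level zero, and everything not yet subtracted lies below that range.

\subsubsection{Alphabets}
Let $\Gamma\subset\mathbb Q(\theta)$ be a finite set containing $1$, and let $\cR$ be the ring it generates. Let $\cR_n$ be the $\mathbb Z$-span of the products of $n$ elements of $\Gamma$. This is a free module of rank $r_n\leq(n+1)^{|\Gamma|}$. Unless stated otherwise, $\theta$ and $\Gamma\setminus\{1\}$ consist of the off-diagonal entries of $\bM$ and $\bC$.

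A \emph{fresh} symbol is a data symbol in $\cR_n$ with coordinates in $[1:Q]$. Each scheme lasts a fixed number $T$ of channel uses, or \emph{slots}. It uses a bounded number of additions, multiplications by elements of $\Gamma$, and field automorphisms that permute $\Gamma$. All symbols thus stay in $\cR_{n+m}$, with $m$ independent of $n$ and $\snr$, and have coordinates $O(Q)$. We take $\cM=\cR_{n+m}$.

Since $r_n$ grows polynomially, there are arbitrarily large $n$ with $r_{n+m}\leq(1+\epsilon)r_n$. A fresh symbol then carries $r_n\log Q\geq\frac{1-\epsilon}{1+\epsilon}w\log\snr-O(1)$ bits, and we say that it is \emph{worth} $w$. Some layers use a \emph{split} alphabet $\cR_{n+m}\oplus\xi\cR_{n+m}$, where $\xi$ is not in the fraction field of $\cR$. Its rank is twice as large, so a fresh symbol in either component is worth $w/2$.

\subsubsection{From symbols to rates}
A node that obtains an out-of-range symbol replaces it by zero. The inputs are then bounded, and a common constant factor enforces the power constraints. All data of a block of $T$ slots are recovered with probability $1-o(1)$ as $\snr\to\infty$. By Fano's inequality, an outer random code for each user across blocks achieves the data rate up to a factor $1-o(1)$. We let $\snr\to\infty$, then $\epsilon\to0$, then $T\to\infty$. It therefore suffices to count the worth of the fresh symbols per slot, ignoring a bounded number of initial and final slots.

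\subsubsection{Chains}
We group layers as in the network decomposition of \cite{SGG}. Put $s:=\max\{1,\alpha\}$ and $\delta:=|1-\alpha|$, and fix $\eta>0$. If $\alpha\neq1$, cut $[0,\delta)$ into intervals of length at most $\eta$, with the remainder of $\alpha$ modulo $\delta$ as one cut point. The translates of one interval by $0,\delta,2\delta,\dots$ that lie in $[0,s)$ form a \emph{chain}. Since $s\in\{\alpha,\alpha+\delta\}$, these layers tile both $[0,s)$ and $[0,\alpha)$. If $\alpha=1$, cut $[0,1)$ into intervals of length at most $\eta$, each forming a chain by itself.

Let the sources send the vectors of symbols $x_0,x_1,\dots$ on the layers of a chain, and put $x_{-1}:=0$. For $\alpha\neq1$, the weaker link brings layer $i-1$ to the levels at which the stronger link brings layer $i$, and it brings the last layer below the noise. Destination $k$ thus decodes the $k$-th entry of
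\begin{align}
y_i=\begin{cases}x_i+\bM x_{i-1},&\alpha<1,\\ (\bI+\bM)x_i,&\alpha=1,\\ \bM x_i+x_{i-1},&\alpha>1.\end{cases}
\label{eq:chain}
\end{align}

\subsubsection{Computation over the cooperation links}
Let $\Phi(\bM)$ be $\bM$, $(\bI+\bM)^{-1}$ or $\bM^{-1}$, according to whether $\alpha<1$, $\alpha=1$ or $\alpha>1$. Let $\theta=(\bM,\hat\bC,\hat\bD)$ consist of three matrices with zero diagonal, and write
\begin{align}
\bC=\off\Phi(\hat\bC),\qquad \bD=\off\Phi(\hat\bD).
\label{eq:param}
\end{align}
Let $\Gamma$ consist of $1$ and the entries of these three matrices and of their images under $\Phi$. The involution $\sigma_{\mathsf s}$ that exchanges $\bM$ and $\hat\bC$ permutes $\Gamma$. So does the involution $\sigma_{\mathsf d}$ that exchanges $\bM$ and $\hat\bD$.

\begin{lemma}
\label{lem:compute}
Suppose that source $j$ holds $y_j\in\cR$ and sends $\sigma_{\mathsf s}(y_j)$ on a layer that all sources decode. Then source $k$ learns $(\Phi(\bM)y)_k$. The same holds for the destinations, with $\sigma_{\mathsf d}$.
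\end{lemma}
\begin{IEEEproof}
Source $k$ decodes $(\bC\sigma_{\mathsf s}(y))_k$ and applies $\sigma_{\mathsf s}$, which gives $(\off\Phi(\bM)\,y)_k$. It then adds $\Phi(\bM)_{kk}y_k$. The destinations proceed in the same way.
\end{IEEEproof}

\subsection{gDoF characterization}
Four schemes cover all exponents.

\subsubsection{Regime $\alpha\leq2/3$}
\label{sec:weak}
We achieve $\min\{\gdof_4,1-\alpha/2\}$. Put $c:=[2\alpha-1]^+$, so that $2c\leq\alpha$. Choose $\beta'\in[c,\max\{c,\beta\}]$ and $\gamma'\in[c,\max\{c,\gamma\}]$ with
\begin{align}
\beta'+\gamma'=\min\big\{\alpha,\ \max\{c,\beta\}+\max\{c,\gamma\}\big\}.
\label{eq:primes}
\end{align}
Each source uses the following layers, omitting those of width zero.
\begin{center}
\begin{tabular}{c|c|c|c}
Symbol&Depth&Levels, own destination&Levels, other destinations\\\hline
$e$&$[0,c)$&$(1-c,1]$&$(\alpha-c,\alpha]$\\
$a+\xi b$&$[c,\beta')$&$(1-\beta',1-c]$&$(\alpha-\beta',\alpha-c]$\\
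$x$&$[\alpha-\gamma',\alpha-c)$&$(1-\alpha+c,1-\alpha+\gamma']$&$(c,\gamma']$\\
$p$&$[1-\alpha+c,1-\alpha+\beta')$&$(\alpha-\beta',\alpha-c]$&below the noise\\
$q$&$[1-\gamma',1-c)$&$(c,\gamma']$&below the noise
\end{tabular}
\end{center}
The symbol $e$ is fresh. The rest of the depth range $[\alpha,1)$ also carries fresh symbols, which reach the other destinations below the noise. If $\gamma'>c$, each destination sends a symbol $v$ that arrives on the levels $(c,\gamma']$.

We have $\beta'+\gamma'\leq\alpha$ and $1-\alpha+c=\max\{\alpha,1-\alpha\}$. Hence any two occupied ranges at a destination are disjoint or identical. In every slot, destination $k$ decodes the fresh symbols just listed, the sum $(\bM e)_k$, and the $k$-th entries of
\begin{align}
a+\xi b,\qquad x,\qquad p+\bM(a+\xi b),\qquad q+\bM x+\bD v.
\label{eq:decoded}
\end{align}
If $\beta'>c$, source $k$ decodes $(\bC e)_k$ and then $(\bC(a+\xi b))_k$, since all other layers have depth at least $\beta'$. It remains to specify two independent parts of the scheme.

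\paragraph*{Source cooperation, layers $a+\xi b$ and $p$}
Let $\theta=(\bH,\bG,\xi)$, where $\bH$ and $\bG$ are full $K\times K$ matrices and
\[
\bM=\off(\bH),\qquad\bC=\off(\bG+\xi\bH).
\]
The scalar $\xi$ and the diagonals are design parameters. Let $\Gamma$ consist of $1$, $\xi^2$ and the entries of $\bH$, $\bH^{-1}$, $\bG$ and $\bG\bH^{-1}$. The involution
\[
\tau:(\bH,\bG,\xi)\mapsto(\bH^{-1},\bG\bH^{-1},\xi)
\]
permutes $\Gamma$. Both layers use the split alphabet. The symbol $a$ and both components of $p$ are fresh, except that $a[T]=0$. Set $b[1]=0$ and $b[t+1]=\tau(\bH a[t])=\bH^{-1}\tau(a[t])$. Then
\begin{align}
\bH b[t+1]=\tau(a[t]),\qquad\bG b[t+1]=\tau(\bG a[t]).
\label{eq:involution}
\end{align}

We show by induction that source $k$ knows $b_k$, $(\bH b)_k$ and $(\bG b)_k$ at the start of each slot. By adding its own diagonal term to what it decodes, it obtains the $k$-th entry of
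\[
(\bG+\xi\bH)(a+\xi b)=(\bG a+\xi^2\bH b)+\xi(\bH a+\bG b).
\]
The two components give $(\bG a)_k$ and $(\bH a)_k$. By the definition of $b$ and \eqref{eq:involution}, the source can compute the three quantities for the next slot.

Destination $k$ adds its own diagonal term to the third symbol in \eqref{eq:decoded}. With $a[0]:=0$ and $b[T+1]:=0$, it obtains the $k$-th entry of
\[
p[t]+\bH a[t]+\xi\bH b[t]=p[t]+\tau(b[t+1])+\xi\,\tau(a[t-1]).
\]
It has decoded $a_k$ and $b_k$ in all slots, so it recovers $p_k[t]$. These two layers are worth $\frac32(\beta'-c)$.

\paragraph*{Destination cooperation, layers $x$, $q$ and $v$}
Take a separate parameter vector $(\bH,\bG,\xi)$, now with $\bM=\off(\bH)$ and $\bD=\off(\bG+\xi\bH)$. Define $\Gamma$ and $\tau$ as before, with $\bH^{-1}\bG$ in place of $\bG\bH^{-1}$. The layers use the split alphabet, and we write $x=x^0+\xi x^1$, and likewise for the other symbols.

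The symbols $x^0,x^1,q^1$ are fresh, except that $x^1[1]=0$. The component $q^0[t]:=-\tau(x^1[t+1])$ announces the next $x^1$, with $q^0[T]=0$. Destination $k$ knows $x_k$ and $v_k$. From the last symbol in \eqref{eq:decoded} it therefore obtains the $k$-th entry of $y:=q+\bH x+(\bG+\xi\bH)v$, whose components are
\begin{subequations}
\begin{align}
y^0&=q^0+\bH(x^0+\xi^2v^1)+\bG v^0,\label{eq:y0}\\
y^1&=q^1+\bH(x^1+v^0)+\bG v^1.\label{eq:y1}
\end{align}
\end{subequations}
The destinations send
\[
v[1]=0,\qquad v^0[t+1]=\tau(y^0[t]),\qquad v^1[t+1]=-\tau(v^0[t]).
\]
Apply $\tau$ to \eqref{eq:y0} in slot $t$ and multiply by $\bH$ on the left. This gives
\[
\bH\big(x^1[t+1]+v^0[t+1]\big)+\bG v^1[t+1]=\tau\big(x^0[t]+\xi^2v^1[t]\big).
\]
The left side is the interference in \eqref{eq:y1} in slot $t+1$. Destination $k$ knows the $k$-th entry of the right side, so it recovers $q_k^1[t+1]$. In the first slot, $y^1=q^1$. The layers $x$ and $q$ are worth $\frac32(\gamma'-c)$.

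\paragraph*{Rate}
The total worth is
\[
c+(1-\alpha)+\tfrac12(\beta'-c)+\tfrac12(\gamma'-c)=1-\alpha+\tfrac12(\beta'+\gamma').
\]
Note that $1-\alpha+\max\{c,\beta\}=\max\{\alpha,1-\alpha+\beta\}$, and likewise for $\gamma$. By \eqref{eq:primes}, the total equals $\min\{\gdof_4,1-\alpha/2\}$.

\subsubsection{Regime $\alpha\geq2/3$, without cooperation}
\label{sec:none}
We achieve $\min\{1,s-\alpha/2\}$, the value of the W-curve.

If $\alpha\geq2$, each source sends a fresh symbol $x_k$ at depth $[0,1)$. Destination $k$ decodes $(\bM x)_k$ and then $x_k$.

If $\alpha=1$, we use the scheme of \cite{Mot}. Add parameters $\zeta_1,\dots,\zeta_K$, and let $\Gamma$ consist of $1$ and the products $M_{kj}\zeta_j$. Source $k$ sends $\zeta_kx_k$, with $x_k$ fresh, at depth $[0,1)$. Destination $k$ decodes in the split alphabet $\cR_{n+m}\oplus\zeta_k\cR_{n+m}$, which achieves $1/2$.

In the remaining cases $\alpha\geq2\delta>0$, so each chain has $\ell\geq2$ layers in $[0,\alpha)$. Let $x_i^+$ and $x_i^-$ be the contributions of $x_i$ to a given destination through the stronger and the weaker link. Then \eqref{eq:chain} reads $y_i=x_i^++x_{i-1}^-$.
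\begin{itemize}
\item If $\ell$ is even, put fresh symbols on layers $0,2,\dots,\ell-2$. Every $x_i^+$ and $x_i^-$ is received alone.
\item If $\ell$ is odd, use two slots, with fresh symbols on layers $0,2,\dots,\ell-3$ of both. Put one more fresh symbol $u$ on layer $\ell-2$ of the first slot and on layer $\ell-1$ of the second. The two values of $y_{\ell-1}$ are $u^-$ and $u^+$. The only collision is $y_{\ell-2}=u^++x_{\ell-3}^-$ in the first slot, and it can be undone.
\end{itemize}
In both cases the destination learns its own symbols and all the interference, and $\ell/2$ symbols are sent per slot. The chains together are worth $\alpha/2$. If $\alpha<1$, layer $\ell$ of each chain carries another fresh symbol, recovered from $y_\ell$. The total is $\alpha/2+[1-\alpha]^+=s-\alpha/2$.

\subsubsection{Regime $\max\{\beta,\gamma\}\geq s$ and $\alpha>0$}
\label{sec:strong}
We achieve $\min\{\gdof_1,\gdof_3\}$. All layers use the ring of Lemma~\ref{lem:compute}. The equations \eqref{eq:chain} are solved for $x$ by the recursion
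\begin{align}
x_i=y_i-\Phi(\bM)x_{i-1}\quad(\alpha<1),\qquad x_i=\Phi(\bM)(y_i-x_{i-1})\quad(\alpha\geq1).
\label{eq:recursion}
\end{align}
It applies $\Phi(\bM)$ once for each layer in $[0,\alpha)$. By Lemma~\ref{lem:compute}, either side can run it, using cooperation layers of total width $\alpha$. The sources run it before transmission, taking the $y_i$ fresh. The destinations run it after reception, with the $x_i$ fresh. Either way we obtain an \emph{active} slot, which is worth $s$.

In every slot the following cooperation layers are available.
\begin{itemize}
\item If $\beta>s$, the sources use the depths $[s,\beta)$, which reach the destinations below the noise. A source reaches these layers by first decoding and subtracting the sum $(\bC x)_k$ on each higher layer.
\item If $\gamma>s$, the destinations use the levels $(s,\gamma]$, which lie above all signals from the sources.
\end{itemize}
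An \emph{idle} slot is worth only $s-\alpha$, but supplies an additional width $\alpha$ for cooperation.
\begin{itemize}
\item If $\beta\geq s$, the sources send fresh symbols at depth $[0,s-\alpha)$ and cooperate on $[s-\alpha,\beta)$. The fresh symbols arrive on the levels $(\alpha,s]$, above all other signals from the sources.
\item Otherwise $\gamma\geq s$. The sources send fresh symbols only at depth $[\alpha,s)$, and the destinations cooperate on the levels $(s-\alpha,\gamma]$.
\end{itemize}

Let $\lambda:=\min\{\alpha,[\beta-s]^++[\gamma-s]^+\}$, and let a fraction $f:=(\alpha-\lambda)/(2\alpha)$ of the slots be idle. The average width available for cooperation is at least $\lambda+f\alpha=(1-f)\alpha$. This is what the active slots need, once they are divided between the two sides in proportion to the width each side has.

To schedule the computations, group the slots into frames with these proportions. Run the steps of \eqref{eq:recursion} for a given frame in successive frames, before it for the sources and after it for the destinations. The number of steps is bounded, so only a bounded number of frames is lost. Packing the layers greedily wastes a width of at most $\eta$ per slot on each side, which is compensated by increasing $f$ by $O(\eta)$. As $\eta\to0$, the worth per slot tends to
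\[
s-f\alpha=s-\tfrac12(\alpha-\lambda)=\min\{\gdof_1,\gdof_3\}.
\]

\subsubsection{Regime $\alpha>2$ and $\beta+\gamma>1$}
\label{sec:relay}
We achieve $w:=\min\{\beta+\gamma,\alpha/2\}$, which exceeds $1$. Write $w=\beta'+\gamma'$ with $0\leq\beta'\leq\beta$ and $0\leq\gamma'\leq\gamma$. We again use the ring of Lemma~\ref{lem:compute}. Let $p[t]$ and $q[t]$ be fresh symbols of widths $\beta'$ and $\gamma'$, with $p[1]=p[T+1]=q[0]=q[T]=0$. In slot $t$, source $k$ sends
\[
\sigma_{\mathsf s}(p_k[t+1])\ \text{at}\ [0,\beta'),\qquad q_k[t]\ \text{at}\ [\beta',w),\qquad(\bM^{-1}p[t])_k\ \text{at}\ [w,w+\beta').
\]
The sources decode the first layer. By Lemma~\ref{lem:compute}, it gives each of them its third symbol for the next slot. Destination $k$ sends $\sigma_{\mathsf d}((\bM q[t-1])_k)$, so that it arrives on the levels $(0,\gamma']$.

Through the interfering links, destination $k$ receives $(\bM\sigma_{\mathsf s}(p[t+1]))_k$, $(\bM q[t])_k$ and $p_k[t]$ on consecutive ranges of levels. These end at level $\alpha-w-\beta'\geq\gamma'$. Up to a bounded term, the direct link adds a function of $(p_k[t+1],q_k[t])$ at levels at most $1$. Since $1<\alpha-w$, the first two symbols can be decoded at once, so the transmissions of the destinations are causal.

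The rest is decoded backwards. Suppose that $p_k[t+1]$ and $q_k[t]$ are known, as they are for $t=T$. The destination subtracts the direct signal, decodes $p_k[t]$, and then decodes the cooperation layer. By Lemma~\ref{lem:compute}, this layer gives $(\bM^{-1}\bM q[t-1])_k=q_k[t-1]$. The worth per slot is $\beta'+\gamma'=w$.

\subsubsection{Completion of the proof of Theorem~\ref{th:main}}
If $\alpha=0$, the first scheme achieves $1=\gdof_1$. If $\alpha>0$ and $\max\{\beta,\gamma\}\geq s$, the third achieves $\min\{\gdof_1,\gdof_3\}$. In all other cases $\gdof_3=s-\alpha/2$, and:
\begin{itemize}
\item for $\alpha\leq2/3$, the first scheme achieves $\min\{\gdof_3,\gdof_4\}$;
\item for $2/3\leq\alpha\leq2$, the second achieves $\gdof_3$;
\item for $\alpha>2$, the second (if $\beta+\gamma\leq1$) or the fourth achieves $\min\{\gdof_2,\gdof_3\}$.
\end{itemize}
Each value is at least the right side of \eqref{eq:main}. Only finitely many parameterizations were used, so one null set of gains serves for all exponents. \hfill$\blacksquare$

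\subsection{Discussion}
\begin{itemize}
\item \textbf{Two users versus three or more.} For $K=2$, $\gamma=0$ and generic gains, the gDoF are given by \eqref{eq:main} with $\gdof_4$ replaced by $\max\{\alpha,\beta,1-\alpha+\beta\}$ \cite{PVs}. The two expressions differ exactly when
\[
[2\alpha-1]^+<\beta<\min\{\alpha,1-\alpha\}.
\]
In this region the gDoF grow with $\beta$ at slope $1/2$, whereas for two users the slope is $1$ until saturation. The ``V-curve'' value $1-\alpha/2$ requires $\beta=\min\{\alpha,1-\alpha\}$ instead of $\beta=\alpha/2$. The whole loss is incurred on adding the third user.

\item \textbf{Reciprocity.} The gDoF are symmetric in $\beta$ and $\gamma$. The two forms of cooperation can also reinforce each other. For $\alpha=3$ and $\beta=\gamma=3/4$ we have $\gdof=3/2$, while either form alone leaves $\gdof=1$.

\item \textbf{When cooperation is useless.} For $\alpha>0$, the gDoF equal the W-curve if and only if one of the following holds: $\alpha<2/3$ and $\max\{\beta,\gamma\}\leq[2\alpha-1]^+$; $2/3\leq\alpha\leq2$ and $\max\{\beta,\gamma\}\leq s$; $\alpha>2$ and $\beta+\gamma\leq1$.

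\item \textbf{When cooperation is ideal.} The gDoF $s$ of the $K\times K$ point-to-point MIMO channel are reached if and only if $[\beta-s]^++[\gamma-s]^+\geq\alpha$. For $0<\alpha\leq1$ and $\gamma=0$ this is $\beta\geq1+\alpha$, the strong cooperation threshold that appears for two users in \cite{CTKS,CTK}. It does not grow with $K$.
\end{itemize}

\begin{remark}
Condition \eqref{eq:minorC} cannot be dropped. Let $\bM=\bC=\mathbf 1-\bI$, $\gamma=0$ and $0<2\beta\leq\alpha\leq1/2$, and use QAM symbols in a scheme in the style of \cite{MTP}. The sources send fresh $a[t]$ at depth $[0,\beta)$, the overheard $b[t]=\bM a[t-1]$ at depth $[\beta,2\beta)$, and private data at depth $[\alpha,1)$. Since $\bM^2=(K-1)\bI+(K-2)\bM$, destination $k$ can compute all its interference from $a_k$ and $b_k$. This achieves $1-\alpha+\beta>\gdof_4$. The equal-gain model therefore overstates the value of overhearing in a generic network.
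\end{remark}

\section{Conclusions}
\label{sec:concl}
We characterized the gDoF of the $K$-user Gaussian IC with in-band source and destination cooperation, for every $K\geq3$, all three exponents and almost all constant gains. Strong cooperation links are as effective as they are for two users. Weak ones are half as effective in weak interference, because they are not aligned with the interfering links. The result concerns the sum-rate to first order in $\log\snr$, with one exponent for each class of links. The full gDoF region, unequal exponents within a class, and links from the destinations to the sources are not treated here.

\appendices

\section{Proof of Lemma~\ref{lem:known}}
\label{app:known}
We keep the conventions of Section~\ref{sec:outer}.

For \eqref{eq:k1}, note that $V_t$ is a function of $Y^{t-1}$. Hence
\[
N\sum_kR_k\lesssim I(W;Y)\lesssim\sum_th(Y_t|Y^{t-1})\lesssim K\gdof_1L.
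\]

For \eqref{eq:k2}, note that $(W_{-k},\Pi^{t-1})$ determines $X_{-k,t}$, and that $Y_k-\snr^{\alpha/2}(\bM X)_k-\snr^{(1-\beta)/2}\Pi_k$ has power $O(\snr^{\max\{1-\beta,\gamma\}})$. Hence
\begin{align*}
NR_k&\lesssim I(W_k;Y_k,\Pi|W_{-k})\lesssim\sum_t\big[h(\Pi_t|W_{-k},\Pi^{t-1})+h(Y_{k,t}|W_{-k},\Pi^t)\big]\\
&\lesssim\beta L+\max\{1-\beta,\gamma\}L=\gdof_2L.
\end{align*}

For \eqref{eq:k3}, let $\mathcal O_t:=(W_{-j},Y^{t-1},\Pi^{t-1})$ and $\Delta:=\sum_th(Y_{i,t}|\mathcal O_t)$. Since $h(Y_i|W_i)\geq\Delta$,
\begin{align*}
NR_i&\lesssim\max\{1,\alpha,\gamma\}L-\Delta,\\
NR_j&\lesssim I(W_j;Y,\Pi|W_{-j})\lesssim\Delta+\sum_th(Y_{-i,t},\Pi_t|Y_{i,t},\mathcal O_t).
\end{align*}
Given $\mathcal O_t$, the only unknown input at time $t$ is $X_{j,t}$. It enters $(Y_{-i,t},\Pi_t)$ through a vector $g$ with $\|g\|^2=O(\snr^{\max\{1,\alpha,\beta\}})$. Subtract the known terms, and eliminate $X_{j,t}$ by means of $Y_{i,t}$. What is left is the noise vector minus $gZ_{i,t}/(\snr^{\alpha/2}M_{ij})$. Its covariance is a constant matrix plus a matrix of rank one, so its entropy is at most $(\max\{1,\alpha,\beta\}-\alpha)\log\snr+O(1)$. Adding the two bounds gives \eqref{eq:k3}.

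\section{Proof of Lemma~\ref{lem:layer} and genericity of the parameters}
\label{app:generic}
We use the following consequence of \cite[Theorem 1.1]{Kle}. Let $f_1,\dots,f_m$ be holomorphic on a connected open subset of $\mathbb C^d$, with $1,f_1,\dots,f_m$ linearly independent over $\mathbb R$. Then, for almost every $\theta$ and every $\nu>(m-1)/2$, the inequality
\[
\Big|q_0+\sum_{i=1}^mq_if_i(\theta)\Big|\leq\Big(\max_{1\leq i\leq m}|q_i|\Big)^{-\nu}
\]
has only finitely many integer solutions with $(q_1,\dots,q_m)\neq0$.

Rational functions with rational coefficients that are linearly independent over $\mathbb Q$ are also independent over $\mathbb R$. We may therefore apply this result, with $m=r-1$, to a basis of $\cM$ divided by one of its elements. There are countably many bases, so one null set serves for all of them.

Take $\nu=(r-2)/2+r\epsilon/4$. For distinct $x,x'\in\cM$ with coordinates $O(Q)$, we obtain constants $\kappa,\kappa'>0$ such that
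\[
\frac{|x(\theta)-x'(\theta)|}{Q}\geq\kappa\,Q^{-r(1/2+\epsilon/4)}\geq\kappa'\,\snr^{-w/2+\epsilon w/4}.
\]
The received points are thus separated by at least $\kappa'\snr^{(\lambda-w)/2+\epsilon w/4}$. Since $\lambda\geq w$, nearest-point decoding succeeds with probability tending to one. This proves Lemma~\ref{lem:layer}.

It remains to pass from almost every $\theta$ to almost all gains. In Sections~\ref{sec:weak} and~\ref{sec:none}, after a polynomial change of variables with unit Jacobian, $\theta$ consists of gains and free design parameters. Fubini's theorem then applies.

For \eqref{eq:param}, it suffices to show that the rational map $\hat\bC\mapsto\off\Phi(\hat\bC)$, on matrices with zero diagonal, has an invertible differential at one point. Its image then contains a nonempty Zariski-open set, and it maps null sets to null sets. Hence almost every $(\bM,\bC,\bD)$ has a preimage for which Lemma~\ref{lem:layer} holds.

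For $\alpha<1$ the map is the identity. For $\alpha=1$ its differential at zero is minus the identity. For $\alpha>1$, take the invertible matrix $\hat\bC=\mathbf 1-\bI$. If $\mathbf E$ has zero diagonal and lies in the kernel of the differential, then $\hat\bC^{-1}\mathbf E\hat\bC^{-1}=\operatorname{diag}(u)$ for some vector $u$. The diagonal of $\mathbf E=\hat\bC\operatorname{diag}(u)\hat\bC$ is $(\mathbf 1-\bI)u$. Hence $u=0$ and $\mathbf E=0$.

\end{document}
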